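\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Re-entrant stability of bubble-like fluxons in two-dimensional Josephson junctions driven by a coaxial dipole current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically the stability diagram of the bubble fluxon $4\arctan[A\sech(Br)]$ in the driven two-dimensional sine-Gordon
equation, for every radius and every wall steepness $B$. Earlier analyses neglected the curvature of the wall and placed the onset of
instability at $A=1$. We prove that the bubble is nonlinearly stable above a curve $B=B_c(A)$ and nonlinearly unstable below it. The curve
leaves zero at $A=\sqrt2-1$, rises to a single maximum $B_*$ between $1.2$ and $1.4$, and then decreases to $1$. Stability is therefore
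re-entrant: for $1<B<B_*$ there is exactly one window of unstable radii, whereas for $B>B_*$ bubbles of all sizes are stable. The upper edge of
the window plays the role of a critical germ, and it diverges as $[8(B-1)/3]^{-1/2}$ when $B\to1^+$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Magnetic flux enters an extended Josephson junction (JJ) in the form of fluxons, the kinks of the sine-Gordon (sG) equation \cite{Barone}.
Fluxons can be created and pinned by a current dipole \cite{Ustinov,Malomed}. In one dimension, their stability under a dipole-like force has been
solved exactly by prescribing the kink and computing the force that sustains it \cite{Gonzalez}. In two dimensions a flux line can close into a
bubble \cite{Garcia}, which collapses unless something holds it open \cite{Christiansen}.

Castro-Montes \emph{et al.} \cite{Castro} proposed a coaxial dipole current for this purpose. They considered the bubbles
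$4\arctan[A\sech(Br)]$, where $B$ is the steepness of the wall and $A=\sinh(Br_o)$ fixes the radius $r_o$. For $A\gg1$ they reduced the stability
problem to that of a straight wall, whose translational mode is stable for $B>1$. For smaller bubbles they relied on the zeroes of the force and on
simulations, and concluded that $A=1$ separates stable ($A>1$) from unstable ($A<1$) bubbles. The same criteria are used in a recent study of
microwave-driven bubbles \cite{Castro2025}. Other analytical treatments of pinned rings, by the filament method \cite{Kevrekidis} or in the
$\phi^4$ model \cite{Marin}, also assume a radius much larger than the width of the wall.

The closest rigorous result that we know concerns a quantum particle bound to a circular $\delta$ well. Its ground-state energy has a single
minimum as a function of the radius \cite{ExnerTater,Ourmieres,ExnerLotoreichik}. That problem is solvable in Bessel functions. The well created
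by a bubble has a finite width and changes its shape with the radius, so it needs a different method.

In this article we treat the full two-dimensional problem without approximation. We prove that there is a continuous function $B_c(A)$ with the
following properties.
\begin{enumerate}
\item[(i)] The bubble is nonlinearly stable for $B>B_c(A)$ and nonlinearly unstable for $B<B_c(A)$. This holds for any damping, and no symmetry
is imposed on the perturbations.
\item[(ii)] $B_c=0$ for $A\le\sqrt2-1$. Beyond this value $B_c$ increases strictly up to a point $A_*\in(1,3)$ and decreases strictly
afterwards. The maximum $B_*:=B_c(A_*)$ satisfies $6/5<B_*<7/5$. Moreover, $B_c(1)<1<B_c(\sqrt3)$.
\item[(iii)] $B_c(A)=1+\frac38(\ln2A)^{-2}+\mathcal O[(\ln A)^{-4}]$ as $A\to\infty$.
\end{enumerate}
The criterion $A=1$ thus fails in both directions, and the criterion $B=1$ is exact only at infinite radius.

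Section \ref{Sec:Model} introduces the model. Section \ref{Sec:Force} gives the sustaining current and reduces nonlinear stability to the sign of
one spectral quantity. Section \ref{Sec:Stability} proves (i)--(iii) and derives the critical radii, and section \ref{Sec:Conclusions} contains
our conclusions.

\section{Bubble fluxons in the sine-Gordon model}
\label{Sec:Model}

The phase difference across the junction obeys
\begin{equation}
\label{sG}
\partial_{tt}\phi-\nabla^2\phi+\gamma\partial_t\phi+\sin\phi=F(\mathbf r),
\end{equation}
with damping $\gamma\ge0$ and injected current $F$. As in the linear analysis of Ref.~\cite{Castro}, the edge of the junction is sent to
infinity. The bubbles are
\begin{equation}
\label{bubble}
\phi_\pm(r)=\pm4\arctan[A\sech(Br)],\qquad A=\sinh(Br_o),\quad B>0,\quad r_o>0.
\end{equation}
By the symmetry $(\phi,F)\to(-\phi,-F)$ it is enough to study $\phi_+$. We use the notation
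\begin{gather}
s:=Br,\qquad c:=\cosh s,\qquad D:=c^2+A^2,\qquad\alpha:=A^{-2},\qquad\tau:=1-c^{-2},\\
T:=\cos\frac{\phi_+}2=\frac{c^2-A^2}{D}=\tanh\ln\frac cA,\qquad m:=-\cos\phi_+=1-2T^2.
\end{gather}
A prime denotes $d/dc$, a dot denotes $c\,d/dc$ (never a time derivative), and a subscript $s$ denotes $d/ds$. We write $m_0$ and $\dot m_0$ for
the values at the center $c=1$. Direct calculation gives
\begin{equation}
\label{mdots}
\dot m=-4T(1-T^2),\qquad\ddot m=-4(1-T^2)(1-3T^2),\qquad\alpha(1-T)=\frac{1+T}{c^2}.
\end{equation}
The variable $c$ is useful because $m$ depends only on $c/A$. A change in the size of the bubble is a dilation in $c$.

\section{Sustaining bubbles with a coaxial current}
\label{Sec:Force}

Following Ref.~\cite{Castro}, the current is defined by requiring that $\phi_+$ be a stationary solution of Eq.~\eqref{sG}. This gives
\begin{equation}
\label{force}
F_+:=-\nabla^2\phi_++\sin\phi_+=(1-B^2)\sin\phi_++\frac{8AB^2c}{D^2}+\frac{4AB\sinh(Br)}{rD}.
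\end{equation}
The formula printed in Refs.~\cite{Castro,Castro2025} has the opposite sign in the last term. The sign in Eq.~\eqref{force} is the one that makes
$\phi_+$ an exact solution, as those works intend.

Setting $\phi=\phi_++\chi$ and $F=F_+$, we obtain
\begin{equation}
\label{pert}
\partial_{tt}\chi+\gamma\partial_t\chi+L\chi=\mathcal N(\chi),\qquad L:=-\nabla^2+\cos\phi_+,\qquad|\mathcal N(\chi)|\le\chi^2/2.
\end{equation}
We measure $Z:=(\chi,\partial_t\chi)$ in the energy space $H^1\times L^2$. Solutions exist for all times because the sine is globally Lipschitz,
and the Sobolev inequality gives $\|\mathcal N\|_{L^2}\le C\|Z\|^2$. Let $\Gamma_0$ be the bottom of the spectrum of $L$. The essential spectrum is
$[1,\infty)$. Whenever $\Gamma_0<1$, it is a simple eigenvalue with a positive radial eigenfunction $f$, and it depends analytically on the
parameters \cite{ReedSimon}. We recall the standard argument by which its sign decides the nonlinear dynamics.

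Suppose that $\Gamma_0>0$. The energy
\[
\int\left[\tfrac12(\partial_t\chi)^2+\tfrac12|\nabla\chi|^2+\cos\phi_+-\cos(\phi_++\chi)-\chi\sin\phi_+\right]d^2r
\]
does not increase, and it is comparable to $\|Z\|^2$ for small $Z$. Hence $\|Z(t)\|\le C\|Z(0)\|$ for small data. If $\gamma>0$, the spectral
theorem shows that the linear propagator decays exponentially, and Duhamel's formula extends this decay to small solutions of Eq.~\eqref{pert}.
We call such a bubble \emph{stable}.

Suppose that $\Gamma_0<0$, and let $\lambda>0$ solve $\lambda(\lambda+\gamma)=-\Gamma_0$. The linear propagator is bounded by $Ce^{\lambda t}$.
Take $Z(0)=\delta Z_0$, where $Z_0\propto(f,\lambda f)$ has unit norm. As long as $\|Z\|\le2\delta e^{\lambda t}$, Duhamel's formula gives
$\|Z-\delta e^{\lambda t}Z_0\|\le C_1(\delta e^{\lambda t})^2$. The estimate therefore persists until $\delta e^{\lambda t}=1/(2C_1)$. At that
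time $\|Z\|\ge1/(4C_1)$, however small $\delta$ was. We call such a bubble \emph{unstable}.

\section{Exact stability analysis of bubble fluxons}
\label{Sec:Stability}

In the rescaled plane, $L=-B^2\nabla^2-m$. By the variational principle, $\Gamma_0$ is nondecreasing in $B$ at fixed $A$, and strictly increasing
while $\Gamma_0<1$. It tends to $-\max m$ as $B\to0$. It tends to $1$ as $B\to\infty$, because
$\int(1+m)f^2\le\|1+m\|_2\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$. Now $\max m>0$ exactly when $T<1/\sqrt2$ at the center, that is, when
$A>\sqrt2-1$. For such $A$ the function $\Gamma_0$ changes sign at a unique value $B_c(A)$. For $A\le\sqrt2-1$ we have $m\le0$, so $\Gamma_0>0$
for every $B$, and we set $B_c:=0$. Continuity of $\Gamma_0$ implies that of $B_c$. Together with section \ref{Sec:Force}, this proves (i).

To find the shape of the threshold, put $\nu:=B^{-2}$, $\nu_c:=B_c^{-2}$ and $b:=\ln A$. Let $\mu(\nu,b)=\nu\Gamma_0$ be the bottom of the spectrum
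of $H:=-\nabla^2-\nu m$. For a radial function $f(s)$ we define
\[
\rho:=sf^2,\qquad g:=f\sqrt{s/\sinh s},\qquad\text{so that}\quad\rho\,ds=g^2dc.
\]
In terms of $g$, the operator $H$ acts as
\begin{equation}
\label{Hg}
g\mapsto-[(c^2-1)g']'-(\nu m+U)g,\qquad U:=\frac14\left(1+\frac1{s^2}-\frac1{\sinh^2s}\right).
\end{equation}
The function $U$ contains no parameters and equals $1/3$ at the center. It satisfies
\begin{equation}
\label{Ubounds}
-\dot U\ge\frac{2c}{15(c+1)^2}\ge\frac4{(c+10)^2},\qquad
\frac14+\frac5{12(2c+3)}\le U\le\frac4{15}+\frac2{15(c+1)}\le\frac13.
\end{equation}

Let us verify these bounds. Since $-\dot U=c\,[(\sinh s/s)^3-c]/[2(c^2-1)^2]$, the first one amounts to
$(\sinh s/s)^3\ge c+\frac4{15}(c-1)^2$, a refinement of Lazarevi\'c's inequality $(\sinh s/s)^3\ge\cosh s$. Both sides equal $1$ at $s=0$. For
$n\ge1$ their coefficients of $s^{2n}/(2n)!$ are
\[
\frac{3^{2n+3}-3}{4(2n+1)(2n+2)(2n+3)}\qquad\text{and}\qquad\frac{2^{2n+1}+7}{15}.
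\]
These agree for $n=1,2$, and the first is larger for $n=3$. From there on, the first grows by a factor above $4$ at each step and the second by a
factor below $4$. The next bound follows from $c(c+10)^2-30(c+1)^2=(c-1)(c^2-9c+31)+1>0$. Integrating $U'\le-2/[15(c+1)^2]$ gives the upper bound
on $U$. The lower bound is equivalent to $(6c+9)\sinh^2s\ge s^2(5c^2+6c+4)$. Here the coefficients on both sides are $30$, $192$ and $1380$ for
$n=1,2,3$. For $n\ge4$ the left one exceeds $\frac32(9^n-1)$, and the right one is $2n(2n-1)(\frac584^n+6)$. These two sequences start at $9840$
and $9296$, and grow by factors above $9$ and below $7$, respectively. This establishes Eq.~\eqref{Ubounds}.

At the threshold $\nu=\nu_c(A)$, let $f>0$ be the zero mode of $H$ with $f(0)=1$. It behaves as $s^{-1/2}e^{-\sqrt\nu s}$ at infinity, with
$f_s/f\to-\sqrt\nu$, so all boundary terms at infinity below vanish. We introduce
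\begin{equation}
\label{defs}
v:=-\frac{\dot g}{g},\qquad G(c):=\nu\int_1^c\dot m\,g^2dc,\qquad R(c):=\int_c^\infty\left(2g'^2-\dot Ug^2\right)dc.
\end{equation}
Since $\partial_bm=-\dot m$, first-order perturbation theory gives $\partial_b\mu=G(\infty)/\int\rho\,ds$. It also gives $\partial_\nu\mu<0$,
because $\nu\int m\rho\,ds=\int sf_s^2ds>0$. Thus $\nu_c$ is analytic, and \emph{$d\nu_c/db$ has the sign of $G(\infty)$}.

By Eq.~\eqref{Hg}, $v$ obeys the Riccati equation
\begin{equation}
\label{Riccati}
c\,(\tau v)'=\nu m+U-\tau v(1-v).
\end{equation}
Differentiating it and using $\dot\tau=2/c^2$, we find $[c^2g^2(\tau v)']'=\nu\dot mg^2+\dot Ug^2-2g'^2$. Integration from $c$ to infinity gives
the virial identity on which our analysis rests,
\begin{equation}
\label{virial}
c^2g^2(\tau v)'=R(c)+G(c)-G(\infty).
\end{equation}
Furthermore, Eq.~\eqref{Ubounds} implies $2g'^2-\dot Ug^2+[2g^2/(c+10)]'\ge2[g'+g/(c+10)]^2$, and therefore
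\begin{equation}
\label{Hardy}
R(c)\ge\frac{2g(c)^2}{c+10}.
\end{equation}

The potential $-m$ has its minimum on the ring $c=A$ if $A>1$, and at the center otherwise. We follow Ref.~\cite{Castro} in calling these the
double-well and single-well regions.

\subsection{The double-well region ($A>1$): A threshold with a single maximum}

\subsubsection{Bounds on the threshold}

We first show that
\begin{equation}
\label{nubounds}
\frac{13}{25}<\nu_c(A)<\frac23+\alpha\quad(1\le A\le3),\qquad\nu_c(3)>\frac{11}{20},\qquad\nu_c\Big(\frac{\sqrt{21}}2\Big)<\frac{25}{36}.
\end{equation}

For the lower bounds we use Jacobi's inequality $\langle f,Hf\rangle\ge\int(H\zeta/\zeta)f^2$, valid for smooth $\zeta>0$. If $H\zeta$ is
nonnegative and not identically zero, it yields $\mu>0$, and hence $\nu<\nu_c$. For $\zeta=D^{-\ell}\sqrt{\sinh s/s}$, Eq.~\eqref{Hg} gives
$H\zeta/\zeta=P_\ell-\nu m-U$, where
\begin{equation}
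\label{Pl}
P_\ell:=\ell(1+T)[2-\ell-(1+\ell)T]+\alpha\ell(1-T)[\ell+(1+\ell)T].
\end{equation}
Take $\ell=3/5$, $\nu=13/25$ and $\alpha\ge1/9$. We must compare $25U$ with
\[
W:=25(P_{3/5}-\nu m)=8-3T+2T^2+3\alpha(1-T)(3+8T).
\]
If $T\le-3/8$, then $\alpha(1-T)\le1+T$ gives $W\ge17+30T+26T^2\ge217/26>25/3$. If $-3/8\le T\le0$, then
$W\ge9-\frac43T-\frac23T^2\ge9$. If $T\ge0$, Eqs.~\eqref{mdots} and \eqref{Ubounds} give
\[
W=7+(1-T)+(24\alpha-2)T(1-T)+\frac{9(1+T)}{c^2}>7+\frac{25}{3c^2}\ge\frac{20}3+\frac{10}{3c}>25U.
\]
Hence $\nu_c>13/25$. For $A=3$ and $\nu=11/20$ we have instead $W=\frac{33}4-\frac43T+\frac56T^2>7.7$. This exceeds $25U$ for $c\ge5/2$. For
$c\le5/2$ we have $T\le-11/61$, so $W>25/3$. Hence $\nu_c(3)>11/20$.

For the upper bounds we use the trial function $g=D^{-3/4}$. With $z:=c/\sqrt D$ and $x:=1/(1+A^2)$, the measure $g^2dc=\alpha\,dz$ is uniform on
$\sqrt x<z<1$. Let $\langle\cdot\rangle$ be the corresponding average, and put $y:=\sqrt x+x$. Since $m=8z^2(1-z^2)-1$, the Rayleigh quotient of
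$H$ is
\begin{gather}
\label{Rayleigh}
Q=\tfrac94(M_4-\alpha M_2)-\langle U\rangle-\nu(8M_2-1),\\
M_4:=\langle z^4\rangle=\frac{1+y+xy}5,\qquad M_2:=\langle z^2(1-z^2)\rangle=\frac{2+2y-3xy}{15}.\nonumber
\end{gather}
If $Q<0$, then $\nu_c<\nu$. For $A\le3$ we have $\langle c\rangle=1+\sqrt{1+A^2}<4.2$. The lower bound on $U$ in Eq.~\eqref{Ubounds} is convex in
$c$, so Jensen's inequality gives $\langle U\rangle>17/60$. Setting $\nu=2/3+\alpha$ and using $\alpha=x/(1-x)$, we get
\[
-180(1-x)Q>88x-22+(\sqrt x+x)(47-74x-96x^2).
\]
The right-hand side is concave in $x$, and it exceeds $2$ at $x=1/10$ and at $x=1/2$. Thus $Q<0$ throughout $1\le A\le3$.

Finally, for $A^2=21/4$ we have $M_4=0.32992$ and $M_2=0.19008$. The intervals $\frac25<z<\frac45$ and $\frac45<z<1$ have weights $\frac23$ and
$\frac13$. The means of $c$ on them are $\frac{21}4-\frac32A<1.82$ and $3A<6.88$. Jensen's inequality on each interval gives
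$\langle U\rangle>0.3$. With $\nu=25/36$ we obtain $Q<0.66086-0.3-0.36155<0$, which completes the proof of Eq.~\eqref{nubounds}.

\subsubsection{Decrease of the threshold for $A\ge3$}

Evaluating Eqs.~\eqref{Riccati}--\eqref{Hardy} at $c=1$, we find
\begin{equation}
G(\infty)=R(1)-\nu_cm_0-\frac13\ge-\nu_cm_0-\frac5{33}.
\end{equation}
For $A\ge3$ one has $m_0\le-7/25$, and $\frac{11}{20}\cdot\frac7{25}>\frac5{33}$. Therefore $d\nu_c/db>0$ wherever $A\ge3$ and $\nu_c\ge11/20$.
Since $\nu_c(3)>11/20$, the function $\nu_c$ can never return to $11/20$. It follows that $dB_c/dA<0$ for all $A\ge3$.

\subsubsection{Uniqueness of the maximum}

At $A=1$ we have $\dot m<0$ for $c>1$, so $d\nu_c/db<0$. Hence $\nu_c$ has a stationary point in $1<A<3$. We now show that $d^2\nu_c/db^2>0$ at
every such point, which implies that there is only one.

Fix a stationary point and set $\nu=\nu_c(A)$. Then $G(\infty)=0$. Since $\dot m$ is positive for $c<A$ and negative for $c>A$, we have $G>0$ for
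$c>1$. Write the variation of the ground state at fixed $\nu$ as $\partial_bf=\eta f$. The equation $H\partial_bf=-\nu\dot mf$ integrates to
$\rho\eta_s=G$. Second-order perturbation theory then gives
\begin{equation}
\label{S}
S:=\partial_b^2\mu\int_0^\infty\!\rho\,ds=\int_0^\infty\left(-\nu\ddot m\rho+2G_s\eta\right)ds
=-\int_0^\infty\left(\nu\ddot m\rho+\frac{2G^2}\rho\right)ds.
\end{equation}
As $d^2\nu_c/db^2=-\partial_b^2\mu/\partial_\nu\mu$, our task is to prove $S>0$. We split the last integral into $S_{\rm in}+S_{\rm out}$ at the
wall $s=s_1$, where $\cosh s_1=A$ and $\dot m=0$.

\emph{Outside the wall.} The function $p:=-\rho_s/(2\rho)=v\tanh s-\frac12\coth s$ satisfies $p_s=p^2+\nu m+1/(4s^2)$. Consequently
$(\rho p_s)_s=\rho\,[\nu\dot m\tanh s-1/(2s^3)]$. Integrating from $s\ge s_1$ to infinity, where $\dot m\le0$, we obtain
$\rho p_s\ge G\tanh s_1$. With $\kappa:=\tanh s/\tanh s_1$, two integrations by parts give
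\[
\int_{s_1}^\infty\frac{2G^2}\rho ds\le\frac2{\tanh s_1}\int_{s_1}^\infty Gp_s\,ds
=-\frac{2G(A)p(s_1)}{\tanh s_1}-\nu\int_{s_1}^\infty\ddot m\kappa\rho\,ds.
\]
In this region
\[
0\le\kappa-1\le\frac{\kappa^2-1}2=\frac T{(1+T)(A^2-1)}\le\frac T{A^2-1},\qquad\ddot m\ge-4(1-T^2).
\]
Hence $\ddot m(\kappa-1)\ge\dot m/(A^2-1)$. Using also $2p(s_1)/\tanh s_1=2v(A)-1-1/(A^2-1)$, we arrive at
\begin{equation}
\label{Sout}
S_{\rm out}\ge G(A)\left[2v(A)-1-\frac2{A^2-1}\right].
\end{equation}

\emph{Inside the wall.} Put $\beta:=1/11$ and $w:=v-\beta$. Equation \eqref{Hardy} gives $R\ge2\beta g^2/c$, so Eq.~\eqref{virial} becomes
\begin{equation}
\label{Gbound}
0\le G\le c^2g^2(\tau w)'.
\end{equation}
Since $\tau w$ vanishes at $c=1$, this implies $v\ge\beta$. It also implies
\[
\int_0^{s_1}\frac{G^2}\rho ds=\int_1^A\frac{G^2\,dc}{(c^2-1)g^2}\le\int_1^AG\left[v'+\frac{2w}{c(c^2-1)}\right]dc.
\]
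On the other hand, $(cg^2)'=(1-2v)g^2$, and two integrations by parts give
\[
-\nu\int_1^A\ddot mg^2dc=\nu\dot m_0+G(A)[1-2v(A)]+2\int_1^AGv'\,dc.
\]
When these relations are combined with Eq.~\eqref{Sout}, the terms in $v'$ and $v(A)$ cancel. In terms of $Y:=2G/(c^2-1)$, for which
$Y(1)=\nu\dot m_0$, what remains is
\begin{equation}
\label{Sfinal}
S\ge-\int_1^A\left(\dot Y+2wY\right)\frac{dc}c=\int_1^A\frac{4X}{c^3\tau^2}\,(G-\hat G)\,dc,
\end{equation}
where
\[
X:=1-\tau w,\qquad\hat G:=\frac{\nu\dot m\,g^2c\,\tau}{2X}.
\]
It remains to show that $X>0$ and $G>\hat G$ for $1<c<A$. On this interval we write $\vartheta:=-T$, so that
$0<\vartheta<(1-\alpha)/(1+\alpha)<4/5$.

\emph{Positivity of $X$.} We compare $g$ with $g_1:=1/D$. By Eqs.~\eqref{Hg} and \eqref{Pl},
\[
\left[(c^2-1)(g'g_1-gg_1')\right]'=\left[(1+\alpha-\nu)m+(1-\alpha)\vartheta-U\right]gg_1.
\]
The bracket on the right is nonnegative. Indeed, where $m\ge0$, Eq.~\eqref{nubounds} bounds it below by
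$\vartheta(1-\alpha-\frac23\vartheta)\ge0$. Where $m<0$ we have $\vartheta>1/\sqrt2$, $\alpha<0.18$ and $|m|<0.28$, so the bracket exceeds
$-0.66\times0.28+0.82\times0.7-\frac13>0$. Therefore $g'/g\ge g_1'/g_1$, which means $v\le1+T$. With Eq.~\eqref{mdots} we conclude that
\begin{equation}
\label{vX}
\beta\le v\le1-\vartheta,\qquad X\ge1-\tau(1-\vartheta)=(1+\alpha)\vartheta+\alpha.
\end{equation}

\emph{Comparison of $G$ and $\hat G$.} Both functions vanish at $c=1$. Using $\dot G=2X\hat G/\tau$ and the logarithmic derivative of $\hat G$, we
find
\[
\frac{\dot G-\dot{\hat G}}{\hat G}=N+\frac{\dot X}X,\qquad N:=1+2\beta-\frac{\ddot m}{\dot m}=\frac{13}{11}+\frac1\vartheta-3\vartheta.
\]
By Eq.~\eqref{Riccati}, it is thus sufficient to prove the algebraic inequality
\begin{equation}
\label{Xi}
\Xi:=NX+\dot X=NX+\tau v(1-v)+2\beta(1-\tau)-\nu m-U>0.
\end{equation}

Suppose first that $m\ge0$, so that $\vartheta\le1/\sqrt2<39/55$. Writing $N=m/\vartheta+\frac{13}{11}-\vartheta$ and using
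Eqs.~\eqref{nubounds} and \eqref{vX}, we obtain
\[
NX\ge(1+\alpha)m+\left(\tfrac{13}{11}-\vartheta\right)\vartheta>\nu m+\tfrac13m+\tfrac23\vartheta^2=\nu m+\tfrac13.
\]
Since $U\le1/3$ and $0<v<1$, this gives $\Xi>0$.

Suppose next that $m<0$, so that $1/\sqrt2<\vartheta<4/5$. Then $N<1/2<1-v-\beta$, and
$v(1-v)-Nw=\beta(1-\beta)+w(1-v-\beta-N)\ge\beta(1-\beta)$. It follows that
\[
\Xi\ge N+\tfrac{13}{25}(2\vartheta^2-1)-\tfrac5{33}-\tfrac{12}{121}\tau.
\]
For $\vartheta\le3/4$ this is positive, because $N\ge\frac{35}{132}>\frac5{33}+\frac{12}{121}$. For $\vartheta\ge3/4$ we have
$c^2=A^2(1-\vartheta)/(1+\vartheta)\le9/7$, so $\tau\le2/9$. The sum of the first two terms decreases with $\vartheta$. Evaluating it at
$\vartheta=4/5$ gives $\Xi\ge\frac7{220}+\frac{91}{625}-\frac5{33}-\frac8{363}>0.003$.

Equation \eqref{Xi} is proved, and Eq.~\eqref{Sfinal} gives $S>0$. Hence $B_c$ has exactly one stationary point $A_*$ in the double-well region. It
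lies in $(1,3)$ and is a maximum. By Eq.~\eqref{nubounds}, $6/5<B_*<5/\sqrt{13}<7/5$ and $B_c(\sqrt3)>1$.

\subsubsection{Large bubbles and the curvature of the wall}

Let $a:=\ln2A\to\infty$, with $\nu$ in a compact subset of $(0,\infty)$. Since $\ln(c/A)=s-a+\ln(1+e^{-2s})$ and $|\dot m|\le16c^2/A^2$, we have
$m=2\sech^2(s-a)-1+\mathcal O(e^{-2a})$ uniformly in $s$. On radial functions $\psi/\sqrt s$ supported away from the origin, $H$ therefore acts on
$\psi$ as
\[
h-\frac1{4s^2}+\mathcal O(e^{-2a}),\qquad h:=-\frac{d^2}{ds^2}+\nu-2\nu\sech^2(s-a).
\]
On the whole line, the P\"oschl-Teller operator $h$ has the ground state $\psi_0=\sech^\Lambda(s-a)$, where $\Lambda(\Lambda+1)=2\nu$. Its energy
is $\varepsilon=\nu-\Lambda^2=\Lambda(1-\Lambda)/2$, and the rest of the spectrum lies above $\varepsilon+\Delta$ for a fixed
$\Delta\in(0,\Lambda^2)$.

Cut $\psi_0$ off smoothly and symmetrically to the interval $|s-a|<a/2$, and expand $1/s^2$ about $s=a$. In the resulting state $H$ has mean
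$\bar\mu=\varepsilon-1/(4a^2)+\mathcal O(a^{-4})$ and variance $\sigma^2=\mathcal O(a^{-6})$. Temple's inequality \cite{ReedSimon} states that
$\bar\mu-\sigma^2/(\mu_1-\bar\mu)\le\mu\le\bar\mu$, provided that the second radial level $\mu_1$ exceeds $\bar\mu$.

To bound $\mu_1$, take a partition of unity $j_1^2+j_2^2=1$ that switches from $j_1$ to $j_2$ in $a/4<s<a/2$. The localization error is
$\mathcal O(a^{-2})$. The quotient of $H$ on $j_1f$ is at least $\nu-o(1)$. Its quotient on $j_2f$ is at least $\varepsilon+\Delta-o(1)$ under the
single linear constraint $\sqrt s\,j_2f\perp\psi_0$. The min-max principle gives $\mu_1\ge\varepsilon+\Delta-o(1)$, and so
\begin{equation}
\label{mularge}
\mu=\frac{\Lambda(1-\Lambda)}2-\frac1{4a^2}+\mathcal O(a^{-4}).
\end{equation}
In the original units, $\Gamma_0=B^2\Lambda-1-1/(4r_o^2)+\mathcal O(r_o^{-4})$. The part $B^2\Lambda-1$ is the straight-wall value of
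Refs.~\cite{Gonzalez,Castro}, and the next term is the familiar attraction due to curvature.

The energy $\varepsilon$ has the sign of $1-\nu$, so Eq.~\eqref{mularge} forces $\nu_c\to1$. Near this limit
$\varepsilon=(1-\nu)/3+\mathcal O[(1-\nu)^2]$. Setting $\mu=0$ gives $\nu_c=1-3/(4a^2)+\mathcal O(a^{-4})$, which proves (iii).

\subsubsection{Absence of azimuthal instabilities for $B\ge1$}

Consider a perturbation $e^{ik\theta}\psi(s)/\sqrt s$ with $k\ne0$. For $B\ge1$ the quadratic form of $L$ is bounded below by that of
$-d^2/ds^2+3/(4s^2)-m$. The function $\zeta=\sinh s/D$ is positive for $s>0$ and satisfies
\[
-\frac{\zeta_{ss}}\zeta-m=\frac{8c^2}{D^2}-\frac2D\ge-\frac1{8c^2}>-\frac3{4s^2}.
\]
By Jacobi's inequality the form is positive, whatever the value of $A$. Thus every growing mode of a bubble with $B\ge1$ is axisymmetric.

\subsection{The single-well region ($A\le1$): Stable small bubbles}

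We have already seen that bubbles with $A\le\sqrt2-1$ are stable for every $B$. For $\sqrt2-1<A\le1$ we have $\dot m<0$ for all $c>1$. Hence
$G(\infty)<0$, and $B_c$ increases strictly. At $A=1$, Eq.~\eqref{Pl} with $\ell=2/3$ gives
\[
P_{2/3}-m=\tfrac13+\tfrac29T(2-T)>U\qquad(c>1).
\]
Therefore $\nu_c(1)>1$, which completes the proof of (ii). In particular, \emph{every} bubble with $A\le1$ and $B\ge1$ is stable.

\subsection{The parameter space: Re-entrant stability and the critical germ}

By (ii) and (iii), the equation $B_c(A)=B$ has exactly one root $A_-(B)<A_*$ for $0<B<B_*$. It has a second root $A_+(B)>A_*$ precisely when
$1<B<B_*$. Define $r_\pm(B):=B^{-1}\arsinh A_\pm(B)$. The parameter space $\{r_o,B\}$ is then divided as follows.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline\hline
Steepness & Stable radii & Unstable radii\\
\hline
$0<B\le1$ & $r_o<r_-$ & $r_o>r_-$\\
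$1<B<B_*$ & $r_o<r_-$ or $r_o>r_+$ & $r_-<r_o<r_+$\\
$B>B_*$ & all & none\\
\hline\hline
\end{tabular}
\end{center}
At $B=B_*$ the unstable window shrinks to one marginal radius. The value $B=1.2$, used in the simulations of Refs.~\cite{Castro,Castro2025}, lies
in the re-entrant range. For example, Eq.~\eqref{nubounds} shows that the bubble with $B=1.2$ and $A=\sqrt{21}/2$ is unstable, although both
$A>1$ and $B>1$.

The radius above which all bubbles are stable is $r_+(B)$, and it is the natural critical germ of the model. It decreases strictly with $B$,
because $A_+$ does. This proves, for $1<B<B_*$, the trend proposed in Ref.~\cite{Castro} that steeper walls reduce the critical radius. The law is
very different from $\sinh(Br_o)=1$, however. From (iii),
\begin{equation}
\label{germ}
r_+(B)\sim\sqrt{\frac3{8(B-1)}}\qquad(B\to1^+).
\end{equation}
The germ becomes infinitely large as the steepness approaches that of a free fluxon, and it ceases to exist for $B>B_*$.

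\section{Conclusions and final remarks}
\label{Sec:Conclusions}

We have obtained the stability diagram of the bubble fluxons \eqref{bubble} for all radii and steepnesses. A single curve $B_c(A)$ separates
nonlinear stability from nonlinear instability, and this curve has exactly one maximum. Bubbles of intermediate size are consequently the hardest
to hold. A steepness $B\ge1.4$ suffices at every size, whereas $B=1.2$ does not.

The stable states do not depend on the exact shape of the current. When $\Gamma_0>0$, the operator $L:H^2\to L^2$ is invertible. By the implicit
function theorem, every current sufficiently close to $F_+$ in $L^2$, axisymmetric or not, sustains a nearby stationary state. The linearization
about that state remains positive, so it is stable as well.

Reference~\cite{Castro} reports the collapse of all simulated bubbles with $A<1$. Our results exclude this for the current \eqref{force},
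$B>B_c(A)$ and initial data close to $\phi_+$. We have not established the origin of the discrepancy, although the sign noted after
Eq.~\eqref{force} is one candidate. For $A<1$ the phase stays below $\pi$, so these states are humps rather than complete flux loops.

Our notion of stability is local and refers to the profile $\phi_+$ itself. An unstable bubble may still settle at another radius, as observed in
Ref.~\cite{Castro} for $B<1$. We have not treated this later evolution, the nonlinear dynamics exactly on the curve $B=B_c(A)$, or the effect of a
nearby edge of the junction.

\end{document}
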